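\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{que}[theo]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Rpow}{\R_{\mathrm{an}}^{\R}}
\newcommand{\Rstar}{\R_{\mathrm{an}^*}}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dcl}{dcl}

\numberwithin{equation}{section}

\begin{document}

\title[Nilpotent o-minimal groups and definable splitting]{Nilpotent o-minimal groups, linear algebraic groups, and the failure of definable splitting}
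\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every nilpotent group definable in an arbitrary o-minimal structure is an elementary subgroup of a linear algebraic group of the same dimension over a real closed field. For o-minimal expansions of a given real closed field $R$, the two groups can always be taken isomorphic if and only if $R$ is uncountable or non-archimedean. The isomorphism cannot be made definable, even for abelian torsion-free groups in the presence of exponentiation: in each dimension we construct such a group with only one definable $1$-dimensional subgroup. This gives a negative solution to the splitting problem of Peterzil and Steinhorn.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in o-minimality is that definable groups resemble real algebraic groups. For instance, definably compact groups and abelian definable groups are elementarily equivalent to real algebraic groups of the same dimension \cite{HPP}. The resemblance has limits: some solvable groups definable in the real exponential field are not isomorphic, even abstractly, to any real semialgebraic group \cite{PPS}.

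The nilpotent case was taken up by Conversano in \cite{Cnil}. Write $\cN(G)$ for the largest normal definable torsion-free subgroup of $G$. She proves that in an o-minimal expansion of a real closed field $\cN(G)$ is a direct factor of every nilpotent definable $G$. She deduces that, over the reals, $G$ is Lie isomorphic to a linear algebraic group. Over other fields Lie theory is not available. There she reduces the problem of whether $G$ is at least elementarily equivalent to a linear algebraic group to the torsion-free case, which is left open. In Section 2 we solve this problem, with no assumption on the structure:

\begin{theo}\label{main}
Let $G$ be a nilpotent group definable in an arbitrary o-minimal structure $\M$.
\begin{enumerate}
\item There is an isomorphism of groups
\[
G \cong G/\cN(G) \times C \times \mathbf U_1(R_1) \times \dots \times \mathbf U_s(R_s),
\]
where $C$ is a definable abelian torsion-free group, each $\mathbf U_j$ is a unipotent algebraic group over a definable real closed field $R_j$, and the dimensions of the factors add up to $\dim G$.

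\item There are a real closed field $R$, a linear algebraic group $\mathbf H$ over $R$ with $\dim \mathbf H = \dim G$, and an elementary embedding of groups $G \to \mathbf H(R)$. If $\M$ expands a real closed field, then $R$ can be taken to be that field.
\end{enumerate}
\end{theo}

In Section 3 we find exactly which fields allow an isomorphism in (2):

\begin{theo}\label{fields}
For a real closed field $R$ the following are equivalent:
\begin{enumerate}
\item[(a)] Every nilpotent group $G$ definable in an o-minimal expansion of $R$ is isomorphic to $\mathbf H(R)$, for a linear algebraic group $\mathbf H$ over $R$ with $\dim \mathbf H = \dim G$.
\item[(b)] No o-minimal expansion of $R$ defines a group isomorphic to $\Q/\Z$.
\item[(c)] $R$ is uncountable or non-archimedean.
\end{enumerate}
\end{theo}

\noindent
For $R = \R$, statement (a) is in \cite{Cnil}, where the isomorphism is also continuous. Infinite periodic definable groups are studied in \cite{Crank}, where they are shown to require countable intervals. The standard example is defined in $(\Q,<,+)$. By Theorem \ref{fields} they also occur in expansions of the field of real algebraic numbers.

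It remains to ask whether the isomorphism can be definable. Compact groups such as real elliptic curves are familiar obstacles, so the question concerns torsion-free groups. Edmundo \cite{Ed} described these up to definable isomorphism, assuming a positive answer to a problem of Peterzil and Steinhorn \cite{PSte}: \emph{is every $2$-dimensional abelian torsion-free definable group a direct product of definable $1$-dimensional subgroups?} The positive answer is Conjecture 4.1 in \cite{Cnil}. It is known for linear groups \cite{PPS}, in $\Ran$ and some of its expansions \cite{PSta}, and for groups with an infinite definable family of automorphisms \cite{Cnil}. In Section 4 we disprove the conjecture:

\begin{theo}\label{nonsplit}
There is a polynomially bounded o-minimal expansion $\cS$ of $\Ran$ such that $(\cS,\exp)$ is o-minimal and the following hold.
\begin{enumerate}
\item For each $n \geq 2$, $\cS$ defines an $n$-dimensional abelian torsion-free group that has exactly one $1$-dimensional subgroup definable in $(\cS,\exp)$.
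\item Every simply connected nilpotent Lie group of dimension at least $2$ is Lie isomorphic to a group definable in $(\cS,\exp)$ that has no faithful linear representation definable in $(\cS,\exp)$.
\end{enumerate}
\end{theo}

Throughout, definable means definable with parameters, and isomorphisms are isomorphisms of abstract groups unless we say otherwise. The rank of an abelian group $A$ is the dimension of $A \otimes \Q$ over $\Q$.

\section{Nilpotency and definable fields}

In this section $\M$ is an arbitrary o-minimal structure and $E$ is the o-minimal Euler characteristic. A \emph{definable torus} is an abelian, definably connected, definably compact group. We use freely that definable subgroups satisfy the descending chain condition \cite{Pil}, and that quotients by normal definable subgroups are definable \cite{Ed}. Items (1) and (2) below are collected, in this generality, in \cite[\S 2]{JC}.

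\begin{fact}\label{groups}
Let $G$ be a definable group.
\begin{enumerate}
\item \cite{Str, PSta} $G$ is torsion-free if and only if $E(G) = \pm 1$. In that case $G$ is definably connected and uniquely divisible, and its definable quotients are torsion-free. Abelian definably connected groups are divisible.

\item \cite{Str, CP, Cmax} If $G$ is solvable and definably connected, then $G/\cN(G)$ is a definable torus and $G = \cN(G)A$ for a $0$-Sylow subgroup $A$. The group $A$ is abelian and definably connected, and $E(A/B) = 0$ for every proper definable $B < A$.

\item \cite{EO, EMPRT} The torsion subgroup of a $d$-dimensional definable torus is isomorphic to $(\Q/\Z)^d$.
\end{enumerate}
\end{fact}

\begin{fact}\label{deffields} \cite{Pil, PSte, OPP}
An infinite definable field $k$ has a definable real closed subfield $k_0$ with $[k:k_0] = \dim k \in \{1,2\}$. If $\M$ expands a real closed field $R$, then $k_0 \cong R$.
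\end{fact}

We first split off $\cN(G)$. For expansions of fields this is done in \cite{Cnil}.

\begin{prop}\label{compact}
Let $G$ be a nilpotent definable group and $N = \cN(G)$. There are a central subgroup $T \cong G^0/N$ and a finite subgroup $F$ such that $G = FT \times N$.
\end{prop}

\begin{proof}
Since $G$ is nilpotent, its torsion elements form a normal locally finite subgroup $S$. It meets $N$ trivially, so it centralizes $N$. Note that $N = \cN(G^0)$, and write $G^0 = NA$ as in Fact \ref{groups}(2). As $A \cap N$ is divisible, $A = (A \cap N) \times T$ for some $T$, and $T$ maps isomorphically onto $G^0/N$. The group $S_0 = S \cap G^0$ maps injectively into the torsion subgroup of $G^0/N$. Hence $S_0$ is the torsion subgroup of $T$. In particular it is divisible and centralized by $G^0$.

Conjugation by an element of $G$ therefore induces an automorphism $\alpha$ of $S_0$ of finite order, and $\alpha - 1$ is nilpotent because $G$ is. Since $S_0$ is divisible, $\End(S_0)$ is torsion-free and embeds in a $\Q$-algebra. It follows that $\alpha = 1$. Thus the definable subgroup $B = A \cap Z(G)$ contains $S_0$.

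We claim that $A/B$ is torsion-free. If a positive power of $a \in A$ lies in $B$, then $a^m \in B^0$ for some $m \geq 1$. So $a^m = b^m$ with $b \in B^0$, and $ab^{-1} \in S_0 \subseteq B$. This proves the claim. Hence $E(A/B) \neq 0$, so $B = A$ and $T$ is central.

Write $T = S_0 \times V$, with $V$ a $\Q$-vector space. Then $V \times N$ is a uniquely divisible normal subgroup of $G$ with periodic quotient. Given $g \in G$, choose $m \geq 1$ and $h \in V \times N$ with $g^m = h^m$. Uniqueness of roots gives $ghg^{-1} = h$, so $gh^{-1} \in S$. Therefore $G = S \times V \times N$. Finally, let $F$ be generated by representatives of the finitely many cosets of $S_0$ in $S$. Then $F$ is finite and $S \times V = FT$.
\end{proof}

For the torsion-free factor we recover the fields from the commutator, using Myasnikov's ring of scalars of a bilinear map. Myasnikov and Sohrabi \cite{MS} use this ring to prove the analogue of the next proposition in finite Morley rank. For related results on associative o-minimal rings see \cite{Cring}.

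\begin{prop}\label{tf}
Let $N$ be a nilpotent torsion-free definable group. Then
\[
N \cong C \times \mathbf U_1(R_1) \times \dots \times \mathbf U_s(R_s),
\]
with $C$, $R_j$ and $\mathbf U_j$ as in Theorem \ref{main} and $\dim N = \dim C + \sum_j \dim \mathbf U_j$.
\end{prop}

\begin{proof}
As $N$ is uniquely divisible, the Mal'cev correspondence \cite[Ch.~10]{Kh} makes its underlying set a nilpotent Lie $\Q$-algebra $L$, from which the group law is recovered by the Baker--Campbell--Hausdorff formula. Sum and bracket are given by group words with rational exponents, so they are definable.

In an abelian torsion-free definable group all definable subgroups are definably connected, so a proper inclusion between them raises dimension. Consequently any sum of definable subgroups equals a finite subsum, and is definable.

We may assume that $L$ is not abelian. Let $Z$ be its center, $B = L/Z$ and $D = [L,L] = \sum_{x}[x,L]$. These groups are definable. Let $\pi \colon D \to B$ be the natural map. The bracket induces a non-degenerate alternating map $B \times B \to D$. Let $P$ be the set of pairs $(\alpha,\beta)$ of additive endomorphisms of $B$ and of $D$ such that
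\[
\alpha\pi = \pi\beta \qquad \text{and} \qquad [\alpha x, y] = [x, \alpha y] = \beta[x,y] \quad (x,y \in B).
\]
It is a unital $\Q$-algebra. It is commutative, because $\beta$ determines $\alpha$ and
\[
\beta\beta'[x,y] = [\alpha' x, \alpha y] = \beta'\beta[x,y].
\]

We check that $P$ is definable. Choose $x_1, \dots, x_n \in B$ with $D = \sum_i [x_i,B]$ and $\bigcap_i \ker [x_i,\cdot\,] = 0$. If $(\alpha,\beta) \in P$ and $a_i = \alpha x_i$, the graphs of $\alpha$ and $\beta$ are
\[
\{(y,z) : [x_i,z] = [a_i,y] \text{ for all } i\}, \qquad
\Big\{\Big(\sum_i [x_i,y_i], \sum_i [a_i,y_i]\Big) : y_i \in B\Big\}.
\]
It is a first order condition on $(a_1,\dots,a_n) \in B^n$ that these sets be the graphs of a pair in $P$ with $\alpha x_i = a_i$. So $P$ is a definable ring acting definably on $B$ and $D$.

Every $P$-submodule of $P$, $B$ or $D$ is a sum of cyclic submodules, hence definable. By dimension, these three modules have finite length. Thus $P = P_1 \times \dots \times P_s$ with each $P_j$ local Artinian, and the residue field $k_j$ of $P_j$ is definable of characteristic $0$. Let $R_j \subseteq k_j$ be given by Fact \ref{deffields}. By Cohen's structure theorem $k_j$ lifts to a subfield of $P_j$, not necessarily definable. We may therefore regard $Q = R_1 \times \dots \times R_s$ as a subring of $P$. If $X$ is a subquotient of $B$ or $D$, the composition factors of $P_jX$ are definably isomorphic to $k_j$. Since $[k_j:R_j] = \dim k_j$,
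\begin{equation}\label{dims}
\dim X = \sum_j \dim_{R_j} P_jX .
\end{equation}

Choose a $Q$-module complement of $\pi(D)$ in $B$, and lift it $\Q$-linearly to a subspace $W$ of $L$. Transport the $Q$-module structure to $W$. Set $C = Z/(Z \cap D)$, and identify $C$ with a complement of $Z \cap D$ in $Z$. Then $L = C \oplus W \oplus D$. The map from the $Q$-module $\mathfrak u = W \oplus D$ to $B$ is $Q$-linear, so the bracket of $\mathfrak u$ is $Q$-bilinear. Hence, as Lie rings,
\[
L = C \times \mathfrak u_1 \times \dots \times \mathfrak u_s,
\]
where $\mathfrak u_j = R_j\mathfrak u$ is a nilpotent Lie algebra over $R_j$. By \eqref{dims},
\[
\sum_j \dim_{R_j} \mathfrak u_j = \dim L/(Z+D) + \dim D = \dim L - \dim C .
\]
The Baker--Campbell--Hausdorff formula turns $\mathfrak u_j$ into the group of $R_j$-points of a unipotent algebraic group $\mathbf U_j$ of dimension $\dim_{R_j}\mathfrak u_j$.
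\end{proof}

\begin{rem}\label{rankalg}
For a real closed field $R$, the divisible groups $(R,+)$ and $\SO_2(R)$ have rank $|R|$. If $R$ is uncountable, this holds by cardinality. If $R$ is countable, note that $[R:\Q]$ is infinite and that $\SO_2(\Q)$ has infinite rank, by unique factorization in $\Z[i]$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Propositions \ref{compact} and \ref{tf}, whose notation we keep.

For (2), if $\M$ expands a real closed field, let $R$ be that field. Then each $R_j$ is isomorphic to $R$ by Fact \ref{deffields}. Otherwise let $R$ be any real closed field with $|R| \geq |G|$ in which all the $R_j$ embed. Set $d = \dim G^0/N$ and $e = \dim C$. By Fact \ref{groups}(3) and Remark \ref{rankalg} there are embeddings
\begin{equation}\label{embeddings}
T \longrightarrow \SO_2(R)^d, \qquad C \longrightarrow R^e
\end{equation}
that are bijective on torsion. Non-trivial divisible abelian groups with isomorphic torsion subgroups are elementarily equivalent, and a pure embedding between elementarily equivalent abelian groups is elementary \cite[A.1, A.2]{Hod}. So both maps in \eqref{embeddings} are elementary. We treat them as inclusions.

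Let $\Delta = \{(z,z^{-1}) : z \in F \cap T\}$, so that $FT \cong (F \times T)/\Delta$. Let $\mathbf K$ be the linear algebraic group $(F \times \SO_2^d)/\Delta$ over $R$, with $F$ constant. It is a disjoint union of translates of $\SO_2^d$ by elements of $F$, so $\mathbf K(R) = (F \times \SO_2(R)^d)/\Delta$. The groups $FT$ and $\mathbf K(R)$ are interpreted in $T$ and in $\SO_2(R)^d$ by the same formulas, with parameters in $T$. Hence $FT \preceq \mathbf K(R)$. Also $\mathbf U_j(R_j) \preceq \mathbf U_j(R)$, by model completeness of real closed fields. A finite product of elementary embeddings is elementary, so
\[
\mathbf H = \mathbf K \times \mathbf G_a^e \times \mathbf U_1 \times \dots \times \mathbf U_s
\]
has the required properties.
\end{proof}

\section{Algebraicity and the ground field}

By the last proof, to obtain an isomorphism it is enough to control the ranks of $T$ and $C$.

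\begin{lem}\label{rank}
Let $\M$ be an o-minimal expansion of a real closed field $R$ that is uncountable or non-archimedean. Let $(A,\oplus)$ be a non-trivial definable torus or a non-trivial abelian torsion-free definable group. Then $A$ has rank $|R|$.
\end{lem}

\begin{proof}
We have $|A| = |R|$, and the torsion of $A$ is countable. This settles the uncountable case. It remains to show that the rank is infinite when $R$ has a positive infinitesimal $\varepsilon$.

The group $A$ is a definable $C^1$-group \cite{Pil, OPP}. Work in a chart sending the identity to $0 \in R^n$. The differential of $\oplus$ at $(0,0)$ is addition, so there is $\delta > 0$ in $R$ such that
\[
|(x \oplus y) - x - y| \leq \varepsilon(|x| + |y|) \qquad \text{for } |x|,|y| < \delta .
\]
Suppose that each $|x_i|/\delta$ is infinitesimal. By induction on $m$, the distance from $x_1 \oplus \dots \oplus x_m$ to $x_1 + \dots + x_m$ is an infinitesimal multiple of $\max_i |x_i|$.

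Set $a_i = (\delta\varepsilon^i,0,\dots,0)$ for $i \geq 1$. A non-trivial relation among the $a_i$ can be written as $\bigoplus k_ia_i = \bigoplus l_ia_i$, with integers $k_i,l_i \geq 0$ and $k_il_i = 0$. Let $i$ be the least index that occurs. The first coordinates of the two sides differ by $(k_i - l_i + \eta)\delta\varepsilon^i$, with $\eta$ infinitesimal. This is not $0$, so the $a_i$ are independent.
\end{proof}

Now let $R$ be a countable real closed subfield of $\R$. We will transport addition modulo $1$ along an analytic map that sends $R \cap [0,1]$ onto $\Q \cap [0,1]$. Maps between countable dense sets are classically built by successive interpolation \cite{Fr}. We need in addition that $R$ be an elementary substructure for the transported operation.

\begin{dfn}
A \emph{system} is a condition on a function $\varphi$ and unknowns $x_1,\dots,x_n \in [0,1]$ consisting of
\begin{itemize}
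\item finitely many affine equations over $\Q$ in $\varphi(x_1),\dots,\varphi(x_n)$, and
\item a semialgebraic condition over $R$ on the $x_i$ and the derivatives $\varphi^{(j)}(x_i)$, where $1 \leq j \leq k$ for some $k$.
\end{itemize}
\end{dfn}

\noindent
Note that the values $\varphi(x_i)$ do not occur in the semialgebraic condition.

\begin{lem}\label{generic}
There is an analytic function $\varphi$ on $(-2,2)$, with $\varphi(0) = 0$, $\varphi(1) = 1$ and $\varphi' > 0$ on $[0,1]$, such that every system that has a solution for $\varphi$ has one with $x_i \in R$ and $\varphi(x_i) \in \Q$ for all $i$.
\end{lem}

\begin{proof}
Work in the Banach space of real series $\psi = \sum c_nx^n$ with norm $\sum |c_n|2^n$. Call \emph{constraint} a condition $\psi^{(j)}(a) = b$, where $a \in R \cap [0,1]$, $b \in R$, and $b \in \Q$ if $j = 0$. Each constraint defines a closed set. List the systems as $\Sigma_0, \Sigma_1, \dots$

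We choose open balls $O_s$, with $\overline{O_{s+1}} \subseteq O_s$ and radii tending to $0$, and increasing finite sets $\Gamma_s$ of constraints, so that the set $X_s$ of $\psi \in O_s$ satisfying $\Gamma_s$ is non-empty. Let $O_0$ be the ball of radius $1$ around the identity function. Its members have positive derivative on $[0,1]$. Let $\Gamma_0$ consist of $\psi(0) = 0$ and $\psi(1) = 1$.

If $\Sigma_s$ has no solution for any $\psi \in X_s$, keep the constraints and shrink the ball around a point of $X_s$. Otherwise let $(a_1,\dots,a_n)$ be a solution for some $\psi \in X_s$. Adding unknowns and increasing $k$, we may assume that $\Gamma_s$ involves only points among the $a_i$ and derivatives of order at most $k$. Set $b_{ij} = \psi^{(j)}(a_i)$ for $0 \leq j \leq k$.

The field $R$ is dense and elementary in $\R$. So the tuple $(a_i,b_{ij})_{i \leq n,\, 1 \leq j \leq k}$ is a limit of tuples $(a'_i,b'_{ij})$ from $R$ that satisfy the semialgebraic condition and have $a_i' \in [0,1]$. We may also require that coordinates already in $R$ are unchanged and that equal coordinates stay equal. Likewise, rational points are dense in an affine subspace defined over $\Q$. So $(b_{i0})_i$ is a limit of rational solutions $(b'_{i0})_i$ of the affine equations, in which rational coordinates are unchanged and equal coordinates stay equal.

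For close approximations distinct $a_i$ stay distinct. Hermite interpolation then gives a polynomial $p$ of bounded degree with
\[
(\psi + p)^{(j)}(a'_i) = b'_{ij} \qquad (i \leq n,\ 0 \leq j \leq k),
\]
and $p \to 0$ as the approximations converge. Hence we can arrange that $\psi + p \in X_s$. Add the displayed values to $\Gamma_s$ as new constraints, and let $O_{s+1}$ be a small ball around $\psi + p$. Now $(a'_i)$ solves $\Sigma_s$ for every member of $X_{s+1}$.

By completeness there is $\varphi \in \bigcap_s X_s$. If $\Sigma_s$ has a solution for $\varphi$, then the second case occurred at step $s$, and $(a'_i)$ is a solution of the required kind.
\end{proof}

\begin{fact}\label{gab} \cite{Gab}
Let $\mu$ be analytic on a neighborhood of $[0,1]^2$. Let $\R_\mu$ be the expansion of the ordered field $\R$ by $\mu$ and all its partial derivatives, restricted to $[0,1]^2$ and set to $0$ elsewhere. Then $\R_\mu$ is model complete and o-minimal.
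\end{fact}

\begin{prop}\label{periodic}
Every countable archimedean real closed field $R$ has an o-minimal expansion that defines a group isomorphic to $\Q/\Z$.
\end{prop}

\begin{proof}
Assume $R \subseteq \R$ and take $\varphi$ from Lemma \ref{generic}. The systems $x = a$ and $\varphi(x) = q$ show that $\varphi$ maps $R \cap [0,1]$ onto $\Q \cap [0,1]$. The function
\[
\mu(x,y) = \varphi^{-1}\Big(\frac{\varphi(x) + \varphi(y)}{2}\Big)
\]
is analytic near $[0,1]^2$. We claim that $R$ is an elementary substructure of $\R_\mu$. By the Tarski--Vaught test and a semialgebraic change of variable, it is enough to show that $R$ meets every non-empty $Y \subseteq [0,1]$ definable over $R$.

By Fact \ref{gab}, $Y$ has an existential definition over $R$. Unnest the terms, and split into cases according to whether the arguments lie in $[0,1]^2$. For $x,y,z \in [0,1]$, the relation $z = \mu(x,y)$ is the affine equation $2\varphi(z) = \varphi(x) + \varphi(y)$. When it holds,
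\[
\partial_1\mu(x,y) = \frac{\varphi'(x)}{2\varphi'(z)}, \qquad \partial_2\mu(x,y) = \frac{\varphi'(y)}{2\varphi'(z)} .
\]
By induction, each partial derivative of $\mu$ of positive order is a rational function over $\Q$ of derivatives of $\varphi$ of positive order at $x,y,z$. Quantified variables at which neither $\varphi$ nor a derivative is evaluated can be eliminated by the Tarski--Seidenberg theorem. So $Y$ is a finite union of projections to the first coordinate of solution sets of systems. By Lemma \ref{generic} it meets $R$, as claimed.

The resulting expansion of $R$ is o-minimal. On $R \cap [0,1)$ it defines the operation
\[
x \oplus y = z \iff \mu(x,y) \in \{\mu(z,0), \mu(z,1)\},
\]
and $\varphi$ is an isomorphism onto $\Q \cap [0,1)$ with addition modulo $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
$(c) \Rightarrow (a)$. A divisible abelian group is determined by its torsion subgroup and its rank. By Lemma \ref{rank} and Remark \ref{rankalg}, the maps in \eqref{embeddings} can be chosen bijective. Each $R_j$ is isomorphic to $R$, so the proof of Theorem \ref{main} gives $G \cong \mathbf H(R)$.

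$(a) \Rightarrow (b)$. Suppose $\mathbf H(R) \cong \Q/\Z$. Then $\mathbf H^0$ has positive dimension, and it is commutative because its $R$-points are Zariski dense. So it contains $\mathbf G_a$, $\mathbf G_m$ or $\SO_2$. Each of these has $R$-points of infinite order, a contradiction.

$(b) \Rightarrow (c)$. This is Proposition \ref{periodic}.
\end{proof}

\section{Torsion-free groups and definable splitting}

We look for a function $f$ on $\R^{>0}$ that cannot be defined from its coboundary $f(xy) - f(x) - f(y)$. To prove that it cannot, we will find an automorphism of a non-standard field that changes $f$ by a homomorphism, namely the valuation. Such an automorphism preserves the coboundary.

Let $\Rpow$ be the real field with all restricted analytic functions and all powers $x^r$, $r \in \R$. Structures on $\R$ have a constant for each real number.

\begin{fact}\label{star} \cite{DS98}
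There is a polynomially bounded o-minimal expansion $\Rstar$ of $\Rpow$ in which $\sum_{\alpha \in I} a_\alpha x^\alpha$ is definable on $[0,1]$ whenever $I \subseteq [0,\infty)$ is well ordered and $\sum |a_\alpha|\rho^\alpha < \infty$ for some $\rho > 1$.
\end{fact}

On an elementary extension of $\Rpow$, let $v$ be the valuation whose ring is the convex hull of $\R$. Its residue field is $\R$. Its value group is a real vector space, with $r\,v(x) = v(x^r)$ for $x>0$.

\begin{fact}\label{val}
Let $\cT$ be a polynomially bounded o-minimal expansion of $\Rpow$, and let $\cT \preceq M \preceq M'$.
\begin{enumerate}
\item \cite[\S 5]{vdD} For $a_1,\dots,a_n \in M$, the value group of $\dcl(a_1,\dots,a_n)$ has dimension at most $n$.
\item \cite[\S 9]{DS00} If $a \in M' \setminus M$ and $v(a-b) \in v(M^\times)$ for all $b \in M$, then $\dcl(M,a)$ has the same value group as $M$.
\item \cite[Theorem B]{DS00} $(\cT,\exp)$ is o-minimal. In an elementary extension of it, every subset closed under $\dcl_{\cT}$, $\exp$ and $\log$ is an elementary substructure.
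\end{enumerate}
\end{fact}

\begin{fact}\label{kap} \cite{Kap}
A valued field is maximal if and only if each of its pseudo-Cauchy sequences has a pseudo-limit in it. In residue characteristic $0$, any two maximal immediate extensions of a valued field are isomorphic over it.
\end{fact}

Partition the primes into infinite sets $\Pi_1,\Pi_2,\dots$ For $j \geq 1$ and $x,y > 0$ set
\begin{align*}
g_j(x) &= \sum_{p \in \Pi_j} 2^{-p}x^{1/p}, \\
f_j(x) &= g_j(1+x) - g_j(1+1/x), \\
c_j(x,y) &= f_j(xy) - f_j(x) - f_j(y).
\end{align*}
These functions are analytic. The exponents of $x\,g_j(1/x) = \sum 2^{-p}x^{1-1/p}$ are well ordered, so $g_j$ is definable in $\Rstar$ on $[1,\infty)$. Hence $f_j$ and $c_j$ are definable in $\Rstar$.

\begin{dfn}
Let $\cS = (\Rpow, c_1, c_2, \dots)$.
\end{dfn}

As a reduct of $\Rstar$, the structure $\cS$ is o-minimal and polynomially bounded. By Fact \ref{val}(3), $(\cS,\exp)$ is o-minimal too.

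\begin{lem}\label{model}
There are $M \succeq \Rstar$ and a positive infinitesimal $t \in M$ such that $v(M^\times) = \R\,v(t)$ and $(M,v)$ is a maximal valued field.
\end{lem}

\begin{proof}
For a positive infinitesimal $t$, the model $\dcl(t)$ has value group $\R\,v(t)$ by Fact \ref{val}(1). The cardinality of a valued field is bounded in terms of its residue field and value group. So $\dcl(t)$ has an elementary extension $M$ with the same value group, such that every proper elementary extension of $M$ has a larger one.

Suppose a pseudo-Cauchy sequence $(a_\rho)$ in $M$ has no pseudo-limit in $M$. By compactness it has a pseudo-limit $a$ in an elementary extension. For each $b \in M$ we have $v(a-b) = v(a_\rho - b)$ for large $\rho$. By Fact \ref{val}(2), $\dcl(M,a)$ contradicts the choice of $M$.
\end{proof}

Fix such $M$ and $t$, and identify $v(M^\times)$ with $\R$ so that $v(t) = 1$. Let $\Lambda \subseteq M$ be the ring of finite real linear combinations of the powers $t^r$, $r \in \R$. Write $\theta = x\,\frac{d}{dx}$. For integers $j \geq 1$, $k \geq 0$ and reals $b,r > 0$, set
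\[
u_{j,k,b,r} = (\theta^kg_j)(bt^{-r}) \in M .
\]
We abbreviate this family to $u = (u_\iota)$.

\begin{lem}\label{linear}
\begin{enumerate}
\item For each $\iota$ and each real $\varepsilon > 0$ there is $w \in \Lambda$ with $v(u_\iota - w) > -\varepsilon$.
\item If $y = \sum a_\iota u_\iota$ is a finite sum with real coefficients, not all $0$, then $v(y-w) < 0$ for every $w \in \Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $x \geq 1$ and each integer $q \geq 1$,
\[
0 \leq \theta^kg_j(x) - \sum_{p \in \Pi_j,\ p < q} 2^{-p}p^{-k}x^{1/p} \leq x^{1/q}.
\]
The same holds in $M$, so
\begin{equation}\label{expansion}
v\Big(u_{j,k,b,r} - \sum_{p \in \Pi_j,\ p<q} 2^{-p}p^{-k}b^{1/p}\,t^{-r/p}\Big) \geq -r/q .
\end{equation}
This gives (1).

By \eqref{expansion}, $y$ has an expansion $\sum_{\lambda > 0} d_\lambda t^{-\lambda}$ in the following sense: for each $\lambda_0 > 0$, the sum over $\lambda \geq \lambda_0$ is finite and differs from $y$ by an element of valuation greater than $-\lambda_0$. Fix $(j,r)$ such that some $a_{j,k,b,r}$ is non-zero. For $(j',r') \neq (j,r)$, the equation $r/p = r'/p'$ has at most one solution $(p,p') \in \Pi_j \times \Pi_{j'}$. Hence, for all but finitely many $p \in \Pi_j$,
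\[
d_{r/p} = 2^{-p}\,\Psi(1/p), \qquad \text{where } \Psi(z) = \sum_{k,b} a_{j,k,b,r}\,z^kb^z .
\]
The functions $z^kb^z$ are linearly independent, so $\Psi$ is a non-zero entire function, and its zeros do not accumulate at $0$. Thus infinitely many $d_\lambda$ are non-zero. Given $w \in \Lambda$, choose $\lambda_0$ such that $d_{\lambda_0} \neq 0$ and $t^{-\lambda_0}$ does not occur in $w$. Then $v(y-w) \leq -\lambda_0 < 0$.
\end{proof}

The next lemma implies that the valued field cannot detect a change in the constant terms of the $u_\iota$. It was suggested by Berarducci's analysis of generalized series near an accumulation point of their support \cite{Ber}. The proof is a Taylor argument in the manner of \cite{Kap}.

\begin{lem}\label{key}
Let $P \in \Lambda[(X_\iota)]$ be non-zero. Then $P(u) \neq 0$, and
\[
v(\partial^\alpha P(u)) > v(P(u)) \qquad \text{for every multi-index } \alpha \neq 0 .
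\]
\end{lem}

\begin{proof}
We use induction on the total degree. The constant case is clear. For non-constant $P$, set $\gamma = \min_\iota v(\partial_\iota P(u))$. By the induction hypothesis applied to the non-zero $\partial_\iota P$, we have $\gamma \in \R$ and $v(\partial^\alpha P(u)) > \gamma$ whenever $|\alpha| \geq 2$. It remains to prove that $v(P(u)) < \gamma$.

Write $\partial_\iota P(u) = t^\gamma(a_\iota + \eta_\iota)$, with $v(\eta_\iota) > 0$ and $a_\iota \in \R$ not all $0$. By Lemma \ref{linear}(1), choose $w_\iota \in \Lambda$ with $v(w_\iota - u_\iota) > -\varepsilon$. Taylor's formula gives
\[
P(w) = P(u) + t^\gamma\sum_\iota a_\iota(w_\iota - u_\iota) + \rho,
\]
where
\[
\rho = t^\gamma\sum_\iota \eta_\iota(w_\iota - u_\iota) + \sum_{|\alpha| \geq 2}\frac{\partial^\alpha P(u)}{\alpha!}(w-u)^\alpha .
\]
These sums are finite, so $v(\rho) > \gamma$ if $\varepsilon$ is small enough. Now
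\[
\sum_\iota a_\iota u_\iota - \Big(\sum_\iota a_\iota w_\iota - t^{-\gamma}P(w)\Big) = t^{-\gamma}\big(P(u) + \rho\big).
\]
The term subtracted on the left lies in $\Lambda$. By Lemma \ref{linear}(2) the left side has negative valuation, and therefore $v(P(u)) < \gamma$.
\end{proof}

\begin{prop}\label{auto}
For each $i \geq 1$ there is an automorphism $\sigma$ of the reduct of $M$ to the language of $\cS$ that fixes $t$ and satisfies
\begin{equation}\label{shift}
\sigma(f_j(y)) = f_j(\sigma y) - \delta_{ij}\,v(y) \qquad (y > 0,\ j \geq 1).
\end{equation}
Here $\delta_{ij}$ is Kronecker's symbol, and $v(y)$ is regarded as an element of $\R \subseteq M$.
\end{prop}

\begin{proof}
By Lemma \ref{key} the $u_\iota$ are algebraically independent over $\Lambda$. So there is an automorphism $\sigma$ of $\Lambda[u]$ over $\Lambda$ with
\[
\sigma(u_{j,k,b,r}) = u_{j,k,b,r} + \delta_{ij}\delta_{k0}\,r .
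\]
For a polynomial $P$, the difference $\sigma(P(u)) - P(u)$ is a real linear combination of the $\partial^\alpha P(u)$ with $\alpha \neq 0$. By Lemma \ref{key} again, $\sigma$ preserves $v$.

Extend $\sigma$ to the fraction field $M_0$ of $\Lambda[u]$. Both the inclusion $M_0 \to M$ and its composite with $\sigma$ make $M$ a maximal immediate extension of $M_0$. By Fact \ref{kap}, $\sigma$ extends to a field automorphism of $M$ preserving $v$. It is continuous for the valuation topology, and it preserves the order because $M$ is real closed. It fixes $\R$ and every $t^r$.

Let $h$ be a restricted analytic function, and let $y$ be a point over $M$ of the cube on which $h$ is analytic. Write $y = a + \varepsilon$, with $a$ real and $\varepsilon$ infinitesimal. Taylor's inequalities hold in $M$, and the value group is archimedean. So the Taylor series of $h$ at $a$, evaluated at $\varepsilon$, converges to $h(y)$ in the valuation topology. Its coefficients are real, hence $\sigma(h(y)) = h(\sigma y)$. Next, every $y > 0$ has the form $bt^{-r}e^{\varepsilon}$, with $b>0$ and $r$ real and $\varepsilon$ infinitesimal. (Only the restricted exponential is used here.) Since $y^s = b^st^{-rs}e^{s\varepsilon}$, the map $\sigma$ also commutes with real powers.

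We now show that
\begin{equation}\label{gshift}
\sigma(g_j(y)) = g_j(\sigma y) - \delta_{ij}\,v(y) \qquad (y \geq 1).
\end{equation}
If $v(y) = 0$, this follows from the previous paragraph, as $g_j$ is analytic. Otherwise $y = bt^{-r}e^\varepsilon$ with $r = -v(y) > 0$. For real $x \geq 3$ and $|\varepsilon| \leq 1$, and for every $m \geq 1$,
\[
\Big|\,g_j(xe^\varepsilon) - \sum_{k<m}\theta^kg_j(x)\frac{\varepsilon^k}{k!}\,\Big| \leq 3x|\varepsilon|^m .
\]
These inequalities hold in $M$, so in the valuation topology
\[
g_j(y) = \sum_{k \geq 0} u_{j,k,b,r}\frac{\varepsilon^k}{k!}, \qquad
g_j(\sigma y) = \sum_{k \geq 0} u_{j,k,b,r}\frac{(\sigma\varepsilon)^k}{k!} .
\]
Applying $\sigma$ to the first series gives the second plus $\delta_{ij}r$. This proves \eqref{gshift}.

Since $v(1+y) - v(1+1/y) = v(y)$, equation \eqref{shift} follows. Finally $v(xy) = v(x) + v(y)$, so $\sigma(c_j(x,y)) = c_j(\sigma x,\sigma y)$ for all $j$.
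\end{proof}

We also need to know that exponentiation does not help to define the $f_j$. We build the exponential closure one monomial at a time, as in \cite{DMM, KK}.

\begin{lem}\label{exp}
Let $h \colon \R^{>0} \to \R$ be definable both in $\Rstar$ and in $(\cS,\exp)$. Then $h$ agrees near $+\infty$ with a function definable in $\cS$.
\end{lem}

\begin{proof}
Work in an elementary extension of $(\Rstar,\exp)$ with an element $x > \R$. Call a set $B$ of positive elements \emph{good} if $x \in B$, the family $(v(b))_{b \in B}$ is linearly independent over $\R$, and $\log b \in \dcl_{\cS}(B)$ for every $b \in B$. The set $\{x,\log x,\log\log x,\dots\}$ is good. By Zorn's lemma there is a maximal good set $B$. Let $K = \dcl_{\cS}(B)$.

By Fact \ref{val}(1), $v(B)$ spans $v(K^\times)$. So each positive element of $K$ is a finite product of real powers of elements of $B$, times a positive element of $K$ of valuation $0$. As $\cS$ defines the restricted logarithm, $K$ is closed under $\log$.

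Let $a \in K$. If $v(e^a) \notin v(K^\times)$, then $B \cup \{e^a\}$ is good, contrary to maximality. So $v(e^a) = v(y)$ for some positive $y \in K$. Then $a - \log y$ is bounded in absolute value by a real number, and $e^a = y\,e^{a - \log y} \in K$. By Fact \ref{val}(3), $K$ is an elementary substructure for $(\cS,\exp)$. Thus
\[
h(x) = H(x,b_1,\dots,b_m)
\]
for some $\cS$-definable function $H$ and distinct $b_1,\dots,b_m \in B \setminus \{x\}$.

By Fact \ref{val}(1) for $\Rstar$, the elements $x,b_1,\dots,b_m$ are $\dcl$-independent in the sense of $\Rstar$. The set $\{y : H(x,y) = h(x)\}$ is $\Rstar$-definable over $x$ and contains $(b_1,\dots,b_m)$, so it has non-empty interior. By o-minimality only finitely many fibers of $H(x,\cdot)$ have non-empty interior. The corresponding values form a finite set that is $\cS$-definable over $x$. Hence $h(x) = h_0(x)$ for some $\cS$-definable function $h_0$. By o-minimality of $\Rstar$, $h = h_0$ near $+\infty$.
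\end{proof}

\begin{prop}\label{undef}
If $r_1,\dots,r_m \in \R$ are not all $0$, then $h(x) = \sum_j f_j(x^{r_j})$ is not definable in $(\cS,\exp)$.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{exp} gives $h(1/t) \in \dcl_{\cS}(t)$ in $M$. Choose $i$ with $r_i \neq 0$, and take $\sigma$ from Proposition \ref{auto}. Then $\sigma$ fixes $\dcl_{\cS}(t)$ pointwise. But $\sigma(h(1/t)) = h(1/t) + r_i$ by \eqref{shift}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsplit}]
(1) Let $G_n = \R \times (\R^{>0})^{n-1}$, with the $\cS$-definable operation
\[
(a,x) \ast (b,y) = \Big(a + b + \sum_{j<n} c_j(x_j,y_j),\ x_1y_1,\dots,x_{n-1}y_{n-1}\Big).
\]
The analytic diffeomorphism $(a,x) \mapsto (a + \sum_j f_j(x_j),x)$ carries the usual group law of $\R \times (\R^{>0})^{n-1}$ to $\ast$. So $G_n$ is an abelian torsion-free Lie group.

A $1$-dimensional subgroup definable in $(\cS,\exp)$ is closed \cite{Pil} and connected (Fact \ref{groups}(1)). It is therefore a one-parameter subgroup, and has the form
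\[
\Big\{\Big(a\log s + \sum_{j<n} f_j(s^{r_j}),\ s^{r_1},\dots,s^{r_{n-1}}\Big) : s > 0\Big\}
\]
for some reals $a,r_1,\dots,r_{n-1}$. If some $r_i$ is non-zero, then $s$ can be recovered from $s^{r_i}$. In that case $\sum_j f_j(s^{r_j})$ is definable in $(\cS,\exp)$, contrary to Proposition \ref{undef}. So the only such subgroup is $\R \times \{(1,\dots,1)\}$.

\smallskip
(2) Let $N$ be simply connected and nilpotent, with $\dim N \geq 2$. In exponential coordinates its group law is polynomial, and its one-parameter subgroups and continuous homomorphisms to $\R$ are linear. Choose such a homomorphism $\chi \neq 0$, and a non-trivial central one-parameter subgroup $z \colon \R \to N$ with $\chi \circ z = 0$. If $N$ is abelian, this is possible because $\dim N \geq 2$. If not, take $z$ in the last non-trivial term of the lower central series. Set
\[
g \ast h = gh\,z\big(c_1(e^{\chi(g)},e^{\chi(h)})\big), \qquad \Phi(g) = g\,z\big(f_1(e^{\chi(g)})\big).
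\]
Then $\Phi$ is a diffeomorphism and $\Phi(gh) = \Phi(g) \ast \Phi(h)$. So $G = (N,\ast)$ is a group definable in $(\cS,\exp)$ and Lie isomorphic to $N$.

Let $\gamma$ be a one-parameter subgroup of $N$ with $\chi(\gamma(s)) = s$. By Proposition \ref{undef}, the homomorphism
\[
\Phi \circ \gamma \colon \R \to G, \qquad s \mapsto \gamma(s)\,z(f_1(e^s))
\]
is not definable. Its image lies in the definable abelian subgroup $A = \gamma(\R)z(\R)$ of $G$.

Suppose $\rho \colon G \to \GL_k(\R)$ is a faithful definable representation. It is continuous, so $\rho(\Phi(\gamma(s))) = e^{sX}$ for some matrix $X$. Triangularize $\rho(A)$ over $\mathbb C$. Each diagonal entry is a definable character $\lambda$ of $A$. By Fact \ref{groups}(1) the image of $\lambda/|\lambda|$ is a connected torsion-free subgroup of the circle, so it is trivial. Hence $X$ has real eigenvalues, and $s \mapsto e^{sX}$ is definable from $\exp$. Composing with $\rho^{-1}$ shows that $\Phi \circ \gamma$ is definable, a contradiction.
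\end{proof}

We end by comparing these examples with the positive results.

\begin{rem}
The group $G_2$ refutes \cite[Conjecture 4.1]{Cnil}, both in $\cS$ and in $(\cS,\exp)$. In the latter structure it is an abelian extension of $(\R,+)$ by $(\R,+)$ that does not split definably. In particular, the hypothesis on automorphisms in \cite[Proposition 4.2]{Cnil} cannot be dropped, and the groups called Peterzil--Steinhorn groups in \cite{Ed} do exist.
\end{rem}

Each $G_n$ does split definably in the larger structure $\Rstar$, so our examples leave the following open:

\begin{que}
Let $G$ be an abelian torsion-free group definable in an o-minimal expansion $\M$ of a non-archimedean real closed field. Is $G$ a product of definable $1$-dimensional subgroups in some o-minimal expansion of an elementary extension of $\M$?
\end{que}

\end{document}
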